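\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\mS}{\mathcal{S}}

\begin{document}
\title[Incidence of generic lines and points in $PG(3,q)$]
{Incidence of generic lines and points in $PG(3,q)$ with respect to the
twisted cubic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bF_q$ be a finite field of characteristic at least $5$. The group
$PGL_2(q)$ of the twisted cubic has five orbits on the points of $PG(3,q)$.
Kaipa and Pradhan expressed the number of points of a generic line $L$ in each
orbit through the number of points of an explicit elliptic curve $E_L$. We give
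a short elementary proof of their theorem. Viewing $L$ as a pencil of binary
cubic forms, we count the linear and the quadratic divisors of its members. The
quadratic divisors form a conic, and summing the quadratic character over a
pencil of conics produces the equation of $E_L$ as a $3\times 3$ determinant.
The argument treats all generic lines at once and uses no theory of algebraic
curves.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Throughout, $\bF_q$ is a finite field of characteristic different from $2$ and
$3$, with algebraic closure $\Fbar$, and $V_m$ is the space of binary forms of
degree $m$ in $X,Y$ over $\bF_q$. We take $PG(V_3)$ as our model of $PG(3,q)$,
giving the form
\[ u=u_0Y^3-3u_1Y^2X+3u_2YX^2-u_3X^3 \]
the coordinates $(u_0,u_1,u_2,u_3)$. The cubes of linear forms make up the
twisted cubic $C$. The group $G=PGL_2(q)$ acts by linear substitution, and its
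orbits on points are the five factorization types over $\bF_q$
\cite[Chapter 21]{Hir}:
\begin{description}
\item[$O_1$] the cube of a linear form;
\item[$O_2$] $\ell^2m$, with $\ell,m$ non-proportional linear forms;
\item[$O_3$] a product of three pairwise non-proportional linear forms;
\item[$O_4$] a linear form times an irreducible quadratic form;
\item[$O_5$] an irreducible cubic form.
\end{description}
A line $L$ is a pencil spanned by two cubic forms $u,v$. It is \emph{generic}
if, over $\Fbar$, the pencil contains no cube of a linear form and $u,v$ have
no common linear factor. Geometrically, $L$ misses $C$ and lies in no
osculating plane of $C$, even over $\Fbar$.

\begin{prob}\label{prob1}
Given a line $L$ with point set $\mS$, find $|\mS\cap O_i|$ for $i=1,\dots,5$.
\end{prob}

For non-generic lines the answer is due to Davydov, Marcugini and Pambianco
\cite{DMP1} and to G\"unay and Lavrauw \cite{GL}, and certain families of
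generic lines are treated in \cite{DMP2}. The analogous problems in
characteristics $2$ and $3$ are treated in \cite{CP} and \cite{KP3}. Kaipa,
Patanker and Pradhan \cite{KPP} classified the $G$-orbits of generic lines by
means of binary quartic forms, and Kaipa and Pradhan \cite{KP} then solved
Problem~\ref{prob1} for every generic line. Our purpose is to give a simpler
proof of this last result.

\subsection{Statement of the main result}
We keep the normalizations of \cite{KP}. Let $p_{ij}=u_iv_j-u_jv_i$ be the
Pl\"ucker coordinates of $L$, and define $z_0,\dots,z_5$ by
\begin{equation}\label{eq:z}
(p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})
=(z_0,\,2z_1,\,3(z_2+z_5),\,z_2-z_5,\,2z_3,\,z_4).
\end{equation}
The quartic form of $L$ and its invariants are
\begin{gather*}
\varphi_L(X,Y)=z_0Y^4-4z_1Y^3X+6z_2Y^2X^2-4z_3YX^3+z_4X^4,\\
I=\frac{z_0z_4-4z_1z_3+3z_2^2}{3},\qquad
J=\det\begin{pmatrix}z_0&z_1&z_2\\z_1&z_2&z_3\\z_2&z_3&z_4\end{pmatrix}.
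\end{gather*}
The Pl\"ucker relation $p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}=0$ reads
$I=z_5^2$. For generic $L$, let $\eta_L$ be the number of zeros of $\varphi_L$
in $PG(1,q)$. These zeros are simple (Lemma~\ref{simple}), so $\eta_L$ is also
the number of linear factors of $\varphi_L$ over $\bF_q$. Let $E_L$ be the curve
\[ E_L:\quad T^2=4S^3-g_2S-g_3, \]
where
\[ g_2=3z_5J+\tfrac{15}{4}I^2,\qquad
   g_3=-\tfrac18\left(11I^3+2J^2+14z_5^3J\right). \]
The count $\#E_L(\bF_q)$ includes the point at infinity.

\begin{thm}[Kaipa--Pradhan {\cite[Theorem 1.3]{KP}}]\label{main}
For every generic line $L$, with point set $\mS$,
\begin{enumerate}
\item $|\mS\cap O_1|=0$,
\item $|\mS\cap O_2|=\eta_L$,
\item $|\mS\cap O_3|=\frac{\#E_L(\bF_q)-3\eta_L}{6}$,
\item $|\mS\cap O_4|=q+1-\frac{\#E_L(\bF_q)+\eta_L}{2}$,
\item $|\mS\cap O_5|=\frac{\#E_L(\bF_q)}{3}$.
\end{enumerate}
\end{thm}

The statement in \cite{KP} has denominator $3$ in item (3). This is a misprint:
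the proof in \cite[\S6.1]{KP} arrives at $6$, and Remark~\ref{example} below
shows that $3$ is incorrect.

The proof in \cite{KP} attaches to $L$ a second quartic form $D_L$, and finds
its factorization type and its invariants using the action of $GL_2$ and a
normal form. It then compares the curve $W^2=D_L$ with $E_L$ in two cases. When
$\eta_L=0$, this takes the Hasse bound and an explicit isomorphism of curves.
None of these steps occurs below. We count the quadratic divisors of the
members of $L$, and obtain $E_L$ by interchanging the order of summation in one
double sum. Beyond linear algebra we use two textbook facts: the formula for
the discriminant of a binary quartic, and the character sum \eqref{eq:basic}.

Several ingredients have precedents. The criterion for $\varphi_L(s,t)=0$
contained in Lemma~\ref{conic} is in \cite{KPP}, and linear divisors are
counted in \cite[\S4]{KP}. Blokhuis, Pellikaan and Sz\H{o}nyi \cite{BPS}
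studied the genus one curve of ordered pairs of roots of members of a pencil;
our conic consists of the unordered pairs. Pairs of binary cubics are related
to genus one curves and $3$-torsion points in \cite[Theorem 2.3]{BH}. The curve
$y^2=\det(xA+B)$ of two conics is Cayley's, from the theory of Poncelet
polygons \cite{GH}. Wang \cite[Lemma 2.3]{Wang} uses it over $\bF_q$ to study
the mutual position of two smooth conics, by way of a quartic model, its
Jacobian, and the existence of a rational point on a curve of genus one. This
is the closest result we know to Theorem~\ref{elliptic}. Counting by summation
over a pencil of quadratic forms is an old device, see Weil \cite{Weil}, and
Nica \cite{Nica} has used a different double count to replace the birational
passage from quartics to cubics. What we add is the reduction of
Problem~\ref{prob1} to a pair of conics, to which this device applies directly.

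In \S\ref{S2} we introduce the conic. In \S\ref{S3} we relate the numbers
$|\mS\cap O_i|$ to a character sum over it, which is evaluated in \S\ref{S4}.
Theorem~\ref{main} is deduced in \S\ref{S5}.

\section{Geometric Setup}\label{S2}
From now on $L=\langle u,v\rangle$ is a generic line. For a binary quadratic
form $h=aY^2+bXY+cX^2$, put
\begin{align*}
\delta(h)&=b^2-4ac,\\
Q(h)&=z_4a^2+2z_3ab+z_2(b^2+2ac)+2z_1bc+z_0c^2+z_5\,\delta(h).
\end{align*}
Both are quadratic forms in $(a,b,c)$. Substituting $(a,b,c)=(s^2,-2st,t^2)$
gives
\begin{equation}\label{eq:square}
\delta\big((Xt-Ys)^2\big)=0,\qquad Q\big((Xt-Ys)^2\big)=\varphi_L(s,t).
\end{equation}

\begin{lem}\label{conic}
Over any field containing $\bF_q$, a nonzero quadratic form $h$ divides a
nonzero member of the pencil $\langle u,v\rangle$ if and only if $Q(h)=0$.
\end{lem}
\begin{proof}
The cubic multiples of $h$ form the two-dimensional space spanned by $3Yh$ and
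$-3Xh$. It meets $\langle u,v\rangle$ nontrivially exactly when the determinant
\[
\begin{vmatrix}u_0&u_1&u_2&u_3\\v_0&v_1&v_2&v_3\\3a&-b&c&0\\0&a&-b&3c\end{vmatrix}
=3c^2p_{01}+3bc\,p_{02}+(b^2-ac)p_{03}+9ac\,p_{12}+3ab\,p_{13}+3a^2p_{23}
\]
vanishes. By \eqref{eq:z}, this determinant is $3Q(h)$.
\end{proof}

\begin{lem}\label{simple}
The form $\varphi_L$ is nonzero and has no repeated factor over $\Fbar$.
\end{lem}
\begin{proof}
Multiplying out the partial derivatives gives
\begin{align*}
\tfrac19(u_Xv_Y-u_Yv_X)&=p_{01}Y^4-2p_{02}Y^3X+(p_{03}+3p_{12})Y^2X^2\\
&\qquad-2p_{13}YX^3+p_{23}X^4=\varphi_L .
\end{align*}
Work over $\Fbar$. Let $(s,t)\ne(0,0)$ be a zero of $\varphi_L$, and put
$\ell=Xt-Ys$. We must show that $\ell^2\nmid\varphi_L$. By \eqref{eq:square}
and Lemma~\ref{conic}, the pencil has a nonzero member $\ell^2m$. A change of
basis of the pencil only rescales $\varphi_L$, so we may take $v=\ell^2m$. Then
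\[ 9\varphi_L\equiv-2\ell m\,(su_X+tu_Y)\pmod{\ell^2}. \]
By Euler's identity, $m\,(su_X+tu_Y)$ takes the value $3m(s,t)u(s,t)$ at
$(s,t)$. Here $m(s,t)\neq0$ because $v$ is not a cube, and $u(s,t)\ne0$ because
$u,v$ have no common factor. Hence $\ell^2\nmid\varphi_L$.
\end{proof}

The discriminant of $\varphi_L$ is $2^83^3(I^3-J^2)$, and
$I^3-J^2=(z_5^3-J)(z_5^3+J)$. Lemma~\ref{simple} therefore gives
\begin{equation}\label{eq:R}
R:=z_5^3-J\neq0 .
\end{equation}

\section{The quadratic divisors of a generic line $L$}\label{S3}
Let $\chi$ be the quadratic character of $\bF_q$, with $\chi(0)=0$. If $F$ is a
quadratic form on a vector space, then $\chi(F(h))$ depends only on the
projective point $h$. Write $n_i=|\mS\cap O_i|$ and
\[ \sigma_L=\sum_{h\in PG(V_2),\ Q(h)=0}\chi(\delta(h)). \]

\begin{prop}\label{count}
We have $n_1=0$, $n_2=\eta_L$, and
\begin{align}
2n_2+3n_3+n_4&=q+1,\label{eq:lin}\\
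n_2+3n_3-n_4&=\sigma_L.\label{eq:quad}
\end{align}
\end{prop}
\begin{proof}
All forms are taken over $\bF_q$ and up to scalars. Since $L$ is generic,
$n_1=0$, and two distinct points of $\mS$ have no common factor. Thus each of
the $q+1$ linear forms $Xt-Ys$ divides exactly one point of $\mS$, namely
$v(s,t)u-u(s,t)v$. By Lemma~\ref{conic}, a quadratic form $h$ divides exactly
one point of $\mS$ if $Q(h)=0$, and none otherwise. The divisors of a point
depend on its orbit as follows, where $k$ is an irreducible quadratic form.
\[
\begin{array}{c|c|c|c|c}
\text{orbit}&\text{point}&\text{linear divisors}&\text{quadratic divisors }h
 &\sum\chi(\delta(h))\\ \hline
O_2&\ell^2m&\ell,\ m&\ell^2,\ \ell m&1\\
O_3&\ell_1\ell_2\ell_3&\ell_1,\ \ell_2,\ \ell_3
 &\ell_1\ell_2,\ \ell_1\ell_3,\ \ell_2\ell_3&3\\
O_4&\ell k&\ell&k&-1\\
O_5&\text{irreducible}&\text{none}&\text{none}&0
\end{array}
\]
The third column gives \eqref{eq:lin} and the last gives \eqref{eq:quad}. The
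fourth shows that $n_2$ is the number of linear forms $\ell$ with
$Q(\ell^2)=0$, which is $\eta_L$ by \eqref{eq:square}.
\end{proof}

\section{The elliptic curve $E_L$ from a pencil of conics}\label{S4}
We recall \cite[Theorem 5.48]{LN} that for $\alpha\in\bF_q^\times$ and
$e\in\bF_q$,
\begin{equation}\label{eq:basic}
\sum_{x\in\bF_q}\chi(\alpha x^2+e)=
\begin{cases}-\chi(\alpha)&\text{if }e\ne0,\\
(q-1)\chi(\alpha)&\text{if }e=0.\end{cases}
\end{equation}
For a ternary quadratic form $F(\mathbf x)=\mathbf x^{\top}M\mathbf x$ with $M$
symmetric, write $\det F=\det M$. The next lemma is standard; we include the
proof.

\begin{lem}\label{ternary}
If $F$ is a ternary quadratic form over $\bF_q$ of rank at least $2$, then
\[ \sum_{P\in PG(2,q)}\chi(F(P))=q\,\chi(-\det F). \]
\end{lem}
\begin{proof}
Neither side depends on the choice of basis, so let
$F=\alpha x^2+\beta y^2+\gamma w^2$ with $\alpha\beta\ne0$. The point $(1,0,0)$
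contributes $\chi(\alpha)$. The other points are the $(x,y,w)$ with $x\in\bF_q$
and $(y,w)$ one of $q+1$ fixed representatives of $PG(1,q)$. Exactly
$1+\chi(-\beta\gamma)$ of these representatives satisfy
$\beta y^2+\gamma w^2=0$. By \eqref{eq:basic}, the sum is
\[ \chi(\alpha)\big[1-(q+1)+q\,(1+\chi(-\beta\gamma))\big]
   =q\,\chi(-\alpha\beta\gamma). \qedhere\]
\end{proof}

\begin{thm}\label{elliptic}
We have $\#E_L(\bF_q)=q+1+\sigma_L$.
\end{thm}
\begin{proof}
For every $\mu\in\bF_q$, the form $\delta+\mu Q$ has rank at least $2$. Indeed,
$\delta$ has rank $3$. If $\mu\neq0$ and $\delta+\mu Q$ were a constant times
the square of a linear form, then by \eqref{eq:square} $\varphi_L$ would be a
constant times the square of a quadratic form, contrary to Lemma~\ref{simple}.

Now sum $\chi(\delta(h)+\mu Q(h))$ over all $h\in PG(V_2)$ and $\mu\in\bF_q$.
For fixed $h$, the sum over $\mu$ is $q\chi(\delta(h))$ if $Q(h)=0$, and is $0$
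otherwise. For fixed $\mu$, the sum over $h$ is given by Lemma~\ref{ternary}.
Dividing by $q$, we get
\begin{equation}\label{eq:double}
\sigma_L=\sum_{\mu\in\bF_q}\chi\big(-\det(\delta+\mu Q)\big).
\end{equation}

It remains to compute the determinant. In the coordinates $(a,b,c)$,
\[
\det\big(Q+(\lambda-z_5)\delta\big)=
\begin{vmatrix}z_4&z_3&z_2-2\lambda\\z_3&z_2+\lambda&z_1\\
z_2-2\lambda&z_1&z_0\end{vmatrix}=J+3I\lambda-4\lambda^3 .
\]
Put $\lambda=z_5+1/\mu$, multiply by $-\mu^3$, and use $I=z_5^2$. This gives
the polynomial identity
\[ -\det(\delta+\mu Q)=R\mu^3+(3z_5\mu+2)^2 . \]
By \eqref{eq:R}, the substitution $S=x+\frac34z_5^2$ with $x=\frac14R\mu$ is a
bijection $\mu\mapsto S$ of $\bF_q$. Expanding with the definitions of $g_2$
and $g_3$, we find
\begin{align*}
4S^3-g_2S-g_3&=4x^3+9z_5^2x^2+3z_5Rx+\tfrac14R^2\\
&=4x^3+\big(3z_5x+\tfrac12R\big)^2
 =-\big(\tfrac R4\big)^2\det(\delta+\mu Q).
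\end{align*}
So \eqref{eq:double} becomes
$\sigma_L=\sum_{S\in\bF_q}\chi(4S^3-g_2S-g_3)=\#E_L(\bF_q)-q-1$.
\end{proof}

\section{Solution of Problem \ref{prob1} for generic lines}\label{S5}
\subsection{Proof of the main theorem}
Items (1) and (2) are part of Proposition~\ref{count}. Adding \eqref{eq:lin}
and \eqref{eq:quad}, and applying Theorem~\ref{elliptic}, we obtain
\[ 3n_2+6n_3=\#E_L(\bF_q). \]
Since $n_2=\eta_L$, this is item (3), and item (4) then follows from
\eqref{eq:lin}. Finally, comparing \eqref{eq:lin} with $n_2+n_3+n_4+n_5=q+1$
gives $n_5=n_2+2n_3=\#E_L(\bF_q)/3$, which is item (5). \hfill$\square$

\begin{rem}
The curve $E_L$ is nonsingular, since
$g_2^3-27g_3^2=\frac{27}{16}(z_5^3-J)^3(z_5^3+J)$ is nonzero by
Lemma~\ref{simple}. Item (5) shows that $\#E_L(\bF_q)$ is a multiple of $3$ and
is constant on the $G$-orbit of $L$. These two facts are verified separately in
\cite[\S5]{KP}.
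\end{rem}

\begin{rem}\label{example}
Take $q=7$ and the generic line spanned by $u=Y^3+3YX^2$ and $v=-3Y^2X-3X^3$.
Then $(z_0,\dots,z_5)=(1,0,0,0,3,1)$, $\varphi_L=Y^4+3X^4$ and $\eta_L=2$. The
curve $E_L$ is $T^2=4S^3-2S-3$, which has $12$ points. The reducible members of
$L$ have the root sets $\{0,2,5\}$, $\{1,4\}$, $\{3,6\}$, $\{\infty\}$ in the
coordinate $Y/X$. Hence $(n_1,\dots,n_5)=(0,2,1,1,4)$, in agreement with
Theorem~\ref{main}. Denominator $3$ in item (3) would give $n_3=2$.
\end{rem}

\end{document}
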